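\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\G}{\mathbb G}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Id}{{\bf 1}}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}

\begin{document}

\title[Sharp Endpoint Estimates along Curves]
{Sharp Endpoint Estimates for Bilinear Hilbert Transforms along Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the bilinear Hilbert transform and the bilinear maximal function along the parabola miss restricted weak type $(1,1,1/2)$ by exactly one logarithm, and we find all exponents for which they are of weak type. The same holds along every polynomial curve $(t,\ga(t))$ with $\ga\not\equiv0$ and $\ga(0)=\ga'(0)=0$ such that $\ga'-1$ has no multiple real zero.
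\end{abstract}
\maketitle

\section{Introduction}

A bilinear Calder\'on--Zygmund operator maps $L^1\times L^1$ into $L^{1/2,\infty}$ \cite{KS,GT}. When the kernel lives on a curve, the behavior near $L^1$ is much less understood. The basic examples are
\begin{align*}
H_\ga(f,g)(x)&={\rm p.v.}\int_\R f(x-t)g(x-\ga(t))\,\frac{dt}t\,,\\
M_\ga(f,g)(x)&=\sup_{R>0}\frac1{2R}\int_{-R}^R|f(x-t)g(x-\ga(t))|\,dt\,.
\end{align*}

For a line, $H_\ga$ is the bilinear Hilbert transform. Lacey and Thiele \cite{LT} bounded it from $L^p\times L^q$ to $L^r$ for $r>2/3$, and distributional estimates near the boundary of that range were given in \cite{BG,DT}. For $\ga(t)=-t$, the range $r>1/2$ is reached in the recent preprints \cite{Full1,Full2}. Alves and Grafakos \cite{AG} proved that restricted weak type fails at $L^1$. The rate of failure at $(1,1,1/2)$ is raised as a question in \cite[Section 14.4]{Full2}, where the recorded lower bound is doubly logarithmic. Other endpoint counterexamples were found for the lacunary bilinear spherical maximal function \cite{LLWW} and for the purely quadratic Carleson operator \cite{FKL}.

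The curved theory begins with the $L^2\times L^2\to L^1$ estimate of Li \cite{Li13} for monomials. Lie \cite{Lie15,Lie18} and Gaitan and Lie \cite{GL} treated general non-flat curves for $r\ge1$. Li and Xiao \cite{LX} found the range of $r$, up to its endpoint, for polynomials without linear term. For the parabola they obtain all $1<p,q<\infty$; see also \cite{GLZ}. All of these results assume $p,q>1$. To our knowledge it was not known, even for the parabola, whether $H_\ga$ or $M_\ga$ is of weak type on $L^1\times L^q$ or on $L^q\times L^1$ for any finite $q$.

In this paper we answer this question, and we determine the exact rate of failure at $(1,1,1/2)$. The proofs have three parts.
\begin{itemize}
\item A \emph{telescoping} identity turns the operator, after its high frequencies are removed, into a Calder\'on--Zygmund operator in one input, with a logarithmic constant.
\item A \emph{transference} replaces one input by a function on a torus, along a flow which may be chosen separately at each point.
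\item A construction on a \emph{binary tree} makes $K$ scales produce nearly disjoint level sets of a common height, with input sets of density at least $e^{-CK}$.
\end{itemize}
The third part is the main new point. Kronecker's theorem alone disproves weak type, but it does not give sets of this density.

\section{Main Results}

Throughout, $\ga$ is a nonzero real polynomial with $\ga(0)=\ga'(0)=0$. Its order of vanishing at $0$ is $d$ and its degree is $D$, so $2\le d\le D$. Constants may depend on $\ga$. For the positive results we assume that
\begin{equation}\label{simple}
\text{every real zero of $\ga'-1$ is simple.}
\end{equation}
All monomials $t^d$ satisfy (\ref{simple}). By \cite[Theorem 4]{LX}, it is equivalent to the boundedness of $H_\ga$ and $M_\ga$ from $L^p\times L^q$ to $L^r$ for all $1<p,q<\infty$. Here and below $1/r=1/p+1/q$.

Without (\ref{simple}), both operators are still bounded from $L^2\times L^2$ to $L^1$ \cite[Theorems 1 and 2]{LX}, and this defines $H_\ga$ on $L^2\times L^2$. If $f,g$ are bounded with compact support, then $H_\ga(f,g)(x)$ is given by the absolutely convergent integral for almost every $x\notin{\rm supp}f\cap{\rm supp}\,g$.

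Let $T$ denote either $H_\ga$ or $M_\ga$, and define
$$
\Psi_T(\la)=\sup_{0<|F|,|G|<\infty}\frac{\la\,\big|\{|T(\Id_F,\Id_G)|>\la\}\big|^2}{|F||G|}\,.
$$
Restricted weak type $(1,1,1/2)$ means that $\Psi_T$ is bounded. Under (\ref{simple}), the estimates of \cite{LX} give $\Psi_T(\la)=O_\e(\la^{-\e})$ as $\la\to0$.

\begin{theorem}\label{upper}
Assume (\ref{simple}). For all $f,g\in L^1\cap L^\infty$ and $\la>0$,
$$
\la\,\big|\{|T(f,g)|>\la\}\big|^2\le C\|f\|_1\|g\|_1\log\Big(e+\frac{\|f\|_\infty\|g\|_\infty}\la\Big)\,.
$$
\end{theorem}

\begin{theorem}\label{lower}
There is $c>0$ such that $\Psi_T(\la)\ge c\log(1/\la)$ for all sufficiently small $\la>0$. Consequently, under (\ref{simple}),
$$
\Psi_{H_\ga}(\la)\sim\Psi_{M_\ga}(\la)\sim\log(1/\la)\qquad(\la\to0)\,,
$$
where $\sim$ denotes comparability up to constants.
\end{theorem}

Recall that $T$ is of restricted weak type $(p,q,r)$ if $\|T(\Id_F,\Id_G)\|_{r,\infty}\le C|F|^{1/p}|G|^{1/q}$ for all sets of positive finite measure.

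\begin{theorem}\label{edges}
Let $1\le p,q\le\infty$. If $p$ or $q$ belongs to $\{1,\infty\}$, then $H_\ga$ is not of restricted weak type $(p,q,r)$. If $\min\{p,q\}=1$ and $\max\{p,q\}<\infty$, then neither is $M_\ga$.
\end{theorem}

\begin{corollary}\label{range}
Assume (\ref{simple}), and let $1\le p,q\le\infty$. Then $H_\ga$ is of weak type $(p,q,r)$ if and only if $1<p,q<\infty$, and $M_\ga$ is of weak type $(p,q,r)$ if and only if $\min\{p,q\}>1$ or $\max\{p,q\}=\infty$.
\end{corollary}

\begin{corollary}\label{diff}
Assume (\ref{simple}). If $f,g$ are locally in $L(\log L)^{1+\e}$ for some $\e>0$, then
$$
\lim_{R\to0}\frac1{2R}\int_{-R}^Rf(x-t)g(x-\ga(t))\,dt=f(x)g(x)\quad\text{for almost every }x\,.
$$
On the other hand, there are nonnegative $f\in L^1$ and $g\in\bigcap_{q<\infty}L^q$ for which the upper limit of these averages is infinite almost everywhere in $[0,1]$.
\end{corollary}

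Condition (\ref{simple}) cannot be dropped from Theorem \ref{upper}, because at a multiple zero the example in \cite[Section 3.3]{LX} makes $\Psi_T$ grow like a power of $1/\la$. We do not determine the rate of failure at the other points in Theorem \ref{edges}.

The value $q=\infty$ is included in the main theorem of \cite{Lie18}, whose proof is written out for the small scales. Theorem \ref{edges} shows that it must be omitted for the full operator. For $\ga(t)=t^3$ this can be seen directly. If $f=\Id_{[-2R^2,2R^2]}$, $g=\Id_{[-N^3R^3,-R^3]}$ and $R$ is large, then $H_\ga(f,g)\sim\log N$ on $[-R^2,R^2]$.

Theorem \ref{upper} is proved in Section \ref{secupper}. Sections \ref{sectrans} and \ref{sectree} prepare the counterexamples. Theorem \ref{lower} is proved in Section \ref{seclower}, and the remaining statements in Section \ref{secedges}.

\section{Telescoping and the Upper Bound}\label{secupper}

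Since $\|f\|_2^2\le\|f\|_1\|f\|_\infty$, Theorem \ref{upper} follows from the next proposition, with $K$ a suitable multiple of $\log(e+\|f\|_\infty\|g\|_\infty/\la)$.

\begin{proposition}\label{propK}
Assume (\ref{simple}). There is $\sigma>0$ such that, for all $f,g\in L^1\cap L^2$, $\la>0$ and integers $K\ge1$,
$$
\big|\{|T(f,g)|>\la\}\big|\lesssim\Big(\frac{K\|f\|_1\|g\|_1}\la\Big)^{1/2}+\frac{2^{-\sigma K}\|f\|_2\|g\|_2}\la\,.
$$
\end{proposition}

\subsection{Reduction}
By the $L^2\times L^2\to L^1$ bounds we may assume that $f,g\in C_c^\infty$, and that $f,g\ge0$ if $T=M_\ga$. Let $\chi\ge0$ be smooth, even and supported in $1/2\le|t|\le2$, with $\sum_j\chi(2^jt)=1$ for $t\ne0$. Put $\rho(t)=\chi(t)/t$ for $H_\ga$, and $\rho(t)=\chi(t)/|t|$ for $M_\ga$. Then $H_\ga$ is the sum, and $M_\ga$ is at most a constant times the supremum, of the functions
$$
\int f(x-2^{-j}t)g(x-\ga(2^{-j}t))\rho(t)\,dt\,,\qquad j\in\Z\,.
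$$
Fix a large $j_0=j_0(\ga)$. For $|j|\ge j_0$ we write the $j$-th function as
$$
T_j(u,v)(x)=\int u(x-a_j(t))v(x-c_j(t))\rho(t)\,dt\,,
$$
where
$$
(u,v,a_j(t),c_j(t),L_j,\ell_j)=
\begin{cases}
(f,g,2^{-j}t,\ga(2^{-j}t),2^{-j},2^{-dj}),&j\ge j_0,\\
(g,f,\ga(2^{-j}t),2^{-j}t,2^{-Dj},2^{-j}),&j\le-j_0.
\end{cases}
$$
In each range $L_j$ and $\ell_j$ are decreasing geometric sequences, and $\e_j:=\ell_j/L_j\le2^{-|j|}$. On $1/4\le|t|\le4$, the functions $a_j/L_j$ and $c_j/\ell_j$ and each of their derivatives are bounded uniformly in $j$, and
\begin{equation}\label{der}
|a_j'|\sim|a_j'-c_j'|\sim L_j\,,\qquad|c_j'|\sim\ell_j\,.
\end{equation}
By Fatou's lemma it is enough to treat a finite interval $j_1\le j\le j_2$ in one of the two ranges, with uniform constants. The scales $|j|<j_0$ are handled in Subsection \ref{subproof}.

Curvature enters through the following known estimate. For each $C_0$ there is $0<\e\le1$ such that
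\begin{equation}\label{decay}
\|T_j(u,v)\|_1\lesssim2^{-\e\max\{m,n\}}\|u\|_2\|v\|_2
\end{equation}
whenever $|j|\ge j_0$, $m,n\ge1$, $|m-n|\le C_0$, and $\widehat u,\widehat v$ are supported where $L_j|\xi|\sim2^m$ and $\ell_j|\xi|\sim2^n$, respectively. This is \cite[Proposition 1]{LX}, in the single scale form proved in Section 5 there. See also \cite[Theorem 3]{Lie15} and, for $\rho\ge0$, \cite{GL}.

Let $\phi\ge0$ be smooth, even and supported in $[-1,1]$, with integral one. Let $P_\delta$ be convolution with $\phi_\delta=\delta^{-1}\phi(\cdot/\delta)$, and put $\delta_j=2^{-K}\ell_j$. We split $T_j(u,v)=S_jv+R_j$, where
\begin{align*}
S_jv&=T_j(u,P_{\delta_j}v)+T_j(P_{L_j}u,v-P_{\delta_j}v)\,,\\
R_j&=T_j(u-P_{L_j}u,v-P_{\delta_j}v)\,.
\end{align*}

\begin{lemma}\label{remainder}
For some $0<\sigma<1$ we have $\sum_j\|R_j\|_1\lesssim2^{-\sigma K}\|u\|_2\|v\|_2$.
\end{lemma}
\begin{proof}
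Let $m=0$ stand for $L_j|\xi|\le2$, and $n=0$ for $\ell_j|\xi|\le2$. Then (\ref{decay}) holds for all $m,n\ge0$. It is trivial for bounded $m,n$. If $|m-n|>C_0$ and $C_0$ is large, the phase $\xi a_j(t)+\eta c_j(t)$ has derivative of size $2^{\max\{m,n\}}$. Integration by parts shows that the symbol of $T_j$, smoothly cut off to this block, has derivatives $O(2^{-10\max\{m,n\}})$ in the variables $(L_j\xi,\ell_j\eta)$. Its kernel therefore has $L^1(\R^2)$ norm $O(2^{-\max\{m,n\}})$, which gives (\ref{decay}).

Summing over $m,n$, we get, with $\sigma=\e/3$,
$$
\|T_j(u,v)\|_1\lesssim\|(1+L_j|\xi|)^{-\sigma}\widehat u\|_2\,\|(1+\ell_j|\xi|)^{-\sigma}\widehat v\|_2
$$
for all $u,v\in L^2$. Apply this to $R_j$ and use the Cauchy--Schwarz inequality in $j$, together with
$$
\sum_j\frac{\min\{1,L_j|\xi|\}^2}{(1+L_j|\xi|)^{2\sigma}}\lesssim1\,,\qquad
\sum_j\frac{\min\{1,\delta_j|\xi|\}^2}{(1+\ell_j|\xi|)^{2\sigma}}\lesssim2^{-2\sigma K}\,.
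$$
\end{proof}

\subsection{Definitions}
Let $\varrho_j$ be the density of the image of $\rho\,dt$ under $a_j$. It is supported where $|y|\sim L_j$, and $|\varrho_j^{(i)}|\lesssim L_j^{-1-i}$. Put
$$
b_j=u*\varrho_j\,,\qquad B_j=\sum_{j_1\le i\le j}b_i\,,\qquad B_{j_1-1}=0\,.
$$
Let $\mathcal M$ be the Hardy--Littlewood maximal operator. For $\alpha>0$ define
$$
E=\big\{x:\mathcal Mu(x)\le\alpha,\ \sup\nolimits_j|B_j(x)|\le\alpha\big\}\,,
$$
omitting the second condition if $T=M_\ga$. If $T=H_\ga$, then $\int\varrho_j=0$, so $\sup_j|B_j|$ is controlled by $\mathcal Mu$ and a maximally truncated Calder\'on--Zygmund operator. In both cases
\begin{equation}\label{exc}
|\R\setminus E|\lesssim\|u\|_1/\alpha\,.
\end{equation}
Choose a smooth $0\le\psi_j\le1$, equal to $1$ on $E$ and supported within $2L_j$ of $E$, with $|\psi_j'|\lesssim1/L_j$. If ${\rm dist}(x,E)\lesssim L_j$, then
\begin{equation}\label{near}
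\frac1{L_j}\int_{|y-x|\le CL_j}|u(y)|\,dy\lesssim\alpha\,.
\end{equation}
The same is true with $L_i$ in place of $L_j$ for $i\le j$. Hence $|b_i|+L_i|b_i'|\lesssim\alpha$ at such points. Comparing with a nearby point of $E$, we obtain there, when $T=H_\ga$,
\begin{equation}\label{Bj}
|B_j|+|B_{j-1}|+L_j|B_j'|+L_j|B_{j-1}'|\lesssim\alpha\,.
\end{equation}

\begin{definition}
Let $\|k\|_S=\sup_x\int|k(x,z)|\,dz+\sup_z\int|k(x,z)|\,dx$. An operator with a $C^1$ kernel $k$ is called $j$-regular if $k(x,z)=0$ for $|x-z|>C\ell_j$ and $\|k\|_S+\delta_j\|\nabla k\|_S\le C\alpha$.
\end{definition}

The main term of $\sum_jS_jv$ is the paraproduct $\sum_jb_jP_{\ell_j}v$, whose factors are dilated at different rates. Such paraproducts were estimated in \cite{Li08}, with a telescoping technique going back to \cite{Th}. We use that technique in the following form. Put
$$
U_j=\psi_j\big(S_j-B_jP_{\ell_{j+1}}+B_{j-1}P_{\ell_j}\big)\,.
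$$
Then
\begin{equation}\label{tele}
\sum_jS_jv=\sum_jU_jv+B_{j_2}P_{\ell_{j_2+1}}v\quad\text{on }E\,.
\end{equation}

\subsection{Two lemmas}

\begin{lemma}\label{kernel}
The operator $\psi_jS_j$ is $j$-regular. If $T=H_\ga$, then $U_j$ is $j$-regular and, with $U_j^t$ denoting its transpose,
\begin{equation}\label{cancel}
U_j1=0\,,\qquad\|U_j^t1\|_\infty\lesssim\alpha\e_j\,.
\end{equation}
\end{lemma}
\begin{proof}
We drop the index from $a_j,c_j,L_j,\ell_j,\delta_j$. The kernel of $v\mapsto\psi_jT_j(u,P_\delta v)$ is
$$
k(x,z)=\psi_j(x)\int u(x-a(t))\phi_\delta(x-c(t)-z)\rho(t)\,dt\,.
$$
When $\partial_x$ falls on $u$, write $u'(x-a(t))=-a'(t)^{-1}\partial_t[u(x-a(t))]$ and integrate by parts. This shows that
$$
|k|+\delta|\nabla k|\lesssim\Id_{{\rm supp}\,\psi_j}(x)\int_{1/2\le|t|\le2}|u(x-a(t))|\,\frac{\Id_{|x-c(t)-z|\le\delta}}\delta\,dt\,.
$$
The integral of the right side in $z$ is $O(\alpha)$ by (\ref{der}) and (\ref{near}). So is its integral in $x$, as one sees by writing $x=z+c(t)+s$ and using $|a'-c'|\sim L$. The same argument applies with $P_Lu$ in place of $u$.

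For $v\mapsto\psi_jT_j(P_Lu,v)$, substitute $z=x-c(t)$ on each half of the support of $\rho$. Since $|P_Lu|+L|(P_Lu)'|\lesssim\alpha$ at the relevant points, the kernel is $O(\alpha/\ell)$ and its gradient is $O(\alpha/\ell^2)$. Thus $\psi_jS_j$ is $j$-regular, and by (\ref{Bj}) so is $U_j$.

We have $S_j1=b_j$, so $U_j1=0$. Next,
\begin{gather*}
(\psi_jS_j)^t1=P_\delta A[u]+(I-P_\delta)A[P_Lu]\,,\\
A[u](z)=\int\psi_j(z+c(t))\,u(z+c(t)-a(t))\rho(t)\,dt\,.
\end{gather*}
The maps $a/L$ and $(a-c)/L$ differ by $O(\e_j)$ in $C^2$. So the image of $\rho\,dt$ under $a-c$ has density $\varrho_j+O(\e_j/L)$, supported where $|y|\lesssim L$. Also $\psi_j(z+c(t))=\psi_j(z)+O(\e_j)$. By (\ref{near}),
$$
A[u]=\psi_j\cdot(u*\varrho_j)+O(\alpha\e_j)\,,
$$
and likewise for $P_Lu$. A function with derivative $O(\alpha/L)$ changes by $O(\alpha\e_j)$ under $P_s$ if $s\le\ell$. Therefore $(\psi_jS_j)^t1=\psi_jb_j+O(\alpha\e_j)$, and by (\ref{Bj}),
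$$
U_j^t1=\psi_j(b_j-B_j+B_{j-1})+O(\alpha\e_j)=O(\alpha\e_j)\,.
$$
\end{proof}

The next lemma is a variant of the logarithmic bounds for shifted maximal and square functions; compare \cite[Chapter II, Section 5]{St93}.

\begin{lemma}\label{CZ}
Let $W_j$ be $j$-regular for $j_1\le j\le j_2$. Then $\|\sup_j|W_jv|\|_{1,\infty}\lesssim K\alpha\|v\|_1$. If the $W_j$ also satisfy (\ref{cancel}), then $\|\sum_jW_jv\|_{1,\infty}\lesssim K\alpha\|v\|_1$.
\end{lemma}
\begin{proof}
Let $k_j$ be the kernel of $W_j$. For $|z-z_0|\le s$,
\begin{equation}\label{horm}
\sum_j\int_{|x-z_0|>2s}|k_j(x,z)-k_j(x,z_0)|\,dx\lesssim\alpha\sum_{j:\,C\ell_j\ge s}\min\{1,s/\delta_j\}\lesssim K\alpha\,.
\end{equation}
The maximal operator is bounded on $L^\infty$ with norm $O(\alpha)$, so the Calder\'on--Zygmund decomposition gives the first claim. The second follows in the same way once we show that $\|\sum_jW_j\|_{2\to2}\lesssim K\alpha$.

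Since $W_j1=0$, we have $|W_jh(x)|\lesssim\alpha\int_{|s|\le C\ell_j}|h'(x+s)|\,ds$. Arguing similarly for the adjoint, we find
$$
\|W_jh\|_2\lesssim\alpha\ell_j\|h'\|_2\,,\qquad\|W_j^*h\|_2\lesssim\alpha\ell_j\|h'\|_2+\alpha\e_j\|h\|_2\,.
$$
In particular $\|P_{L_j}W_j\|=\|W_j^*P_{L_j}\|\lesssim\alpha\e_j$, and these norms have sum $O(\alpha)$. Let $V_j=(I-P_{L_j})W_j$. Using $\|h-P_{L_j}h\|_2\lesssim L_j\|h'\|_2$ and Schur's test, we see that both $V=V_j$ and $V=V_j^*$ satisfy
$$
\|Vh\|_2\lesssim\alpha\min\{\|h\|_2,\ell_j\|h'\|_2\}\,,\qquad\|(Vh)'\|_2\lesssim\alpha\delta_j^{-1}\|h\|_2\,.
$$
Hence $\|V_jV_i^*\|+\|V_j^*V_i\|\lesssim\alpha^2\min\{1,2^{K-|i-j|}\}$. The Cotlar--Stein lemma gives $\|\sum_jV_j\|\lesssim K\alpha$.
\end{proof}

\subsection{Proof of Proposition \ref{propK}}\label{subproof}
The last term in (\ref{tele}) has $L^1(E)$ norm at most $\alpha\|v\|_1$. By (\ref{exc}) and Lemmas \ref{remainder}--\ref{CZ}, the set where $|\sum_jT_j(u,v)|$, or respectively $\sup_jT_j(u,v)$, exceeds $\la$ has measure at most a constant times
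\begin{equation}\label{three}
\frac{\|u\|_1}\alpha+\frac{K\alpha\|v\|_1}\la+\frac{2^{-\sigma K}\|u\|_2\|v\|_2}\la\,.
\end{equation}
Choosing $\alpha$ to make the first two terms equal gives the required bound.

The scales $|j|<j_0$ contribute at most $C\int_{|t|\le2^{j_0}}|f(x-t)g(x-\ga(t))|\,dt$. Let $Z$ consist of $0$ and the real zeros of $\ga'-1$. The part of this integral with ${\rm dist}(t,Z)\le2^{-K}$ has $L^1$ norm $O(2^{-K}\|f\|_2\|g\|_2)$. Divide the remaining $t$ into $O(K)$ intervals $I$, on each of which ${\rm dist}(t,Z)=|t-t_I|\sim r_I$ for some $t_I\in Z$ and $r_I>0$. By (\ref{simple}), $|\ga'-1|\gtrsim r_I$ on $I$. Let
$$
E'=\{x:\mathcal Mf(x-t)\le\alpha\text{ for all }t\in Z\}\,,
$$
so that $|\R\setminus E'|\lesssim\|f\|_1/\alpha$. With $z=x-\ga(t)$,
$$
\int_{E'}\int_I|f(x-t)g(x-\ga(t))|\,dt\,dx=\int|g(z)|\int_I\Id_{E'}(z+\ga(t))|f(z+\ga(t)-t)|\,dt\,dz\,.
$$
If the inner integral on the right is nonzero, then $x_0=z+\ga(t_0)\in E'$ for some $t_0\in I$. All points $z+\ga(t)-t$ with $t\in I$ then lie within $O(r_I)$ of $x_0-t_I$, so the inner integral is $O(\alpha)$. Summing over $I$, we again obtain (\ref{three}), with $(u,v)=(f,g)$. This proves the proposition. \qed

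\section{A Transference Argument}\label{sectrans}

There are two limiting curves, one for the small scales and one for the large scales:
$$
{\rm(I)}\quad a(t)=t,\ c(t)=t^d\,;\qquad\qquad{\rm(II)}\quad a(t)=t^D,\ c(t)=t\,.
$$
Let $F$ be a finite union of compact intervals, and let $\Gamma\subset\T^n=\R^n/\Z^n$ be a finite union of boxes. For $x\notin F$, $\mu\in(\R\setminus\{0\})^n$ and $w\in\T^n$, define
\begin{align*}
\fh(x,\mu,w)&=\Big|\int\Id_F(x-a(t))\Id_\Gamma(w-c(t)\mu)\,\frac{dt}t\Big|\,,\\
\fm(x,\mu,w)&=\sup_{R>0}\frac1{2R}\int_{-R}^R\Id_F(x-a(t))\Id_\Gamma(w-c(t)\mu)\,dt\,.
\end{align*}
Write $\Theta=\fh$ if $T=H_\ga$, and $\Theta=\fm$ if $T=M_\ga$. We create the extra variable $w$ by fast oscillation, in the manner of \cite{Bo}.

\begin{lemma}\label{transfer}
Let $X$ be a bounded set of positive measure, disjoint from $F$, and let $\la,\kappa>0$. Suppose that for each $x\in X$ there is a $\mu$ with
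\begin{equation}\label{hyp}
|\{w:\Theta(x,\mu,w)>\la\}|>\kappa\,.
\end{equation}
Then there are $s\ne0$ and sets $G,Y$, lying within distance $|s|$ of $sX$, such that
$$
|G|\le2|s||X||\Gamma|\,,\qquad|Y|\ge\kappa|s||X|/2\,,
$$
and almost everywhere on $Y$ we have $|T(\Id_{sF},\Id_G)|>\la$ in case {\rm(I)}, and $|T(\Id_G,\Id_{sF})|>\la$ in case {\rm(II)}. In case {\rm(I)}, $s$ can be taken positive and arbitrarily small.
\end{lemma}
\begin{proof}
Let $\ga_i$ be the coefficient of $t^i$ in $\ga$, and let $\tau>0$ be small. Define
\begin{align*}
{\rm(I)}\quad&s=\tau,&&\e=\ga_d\tau^{d-1},&&a_\tau(t)=t,&&c_\tau(t)=\ga(\tau t)/(s\e);\\
{\rm(II)}\quad&s=\ga_D\tau^{-D},&&\e=\tau^{D-1}/\ga_D,&&a_\tau(t)=\ga(t/\tau)/s,&&c_\tau(t)=t.
\end{align*}
As $\tau\to0$ we have $\e\to0$, and the coefficients of $a_\tau,c_\tau$ tend to those of $a_0=a$, $c_0=c$. Let $\Theta_\tau$ be defined like $\Theta$, with $a_\tau,c_\tau$ in place of $a,c$.

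Locally uniformly in $x\notin F$ and small $\tau\ge0$, the integrands vanish outside a compact subset of $\{t\ne0\}$. For fixed parameters, only countably many $t$ have $x-a_\tau(t)\in\partial F$ or $w-c_\tau(t)\mu\in\partial\Gamma$. By dominated convergence each integral is continuous in $(\tau,x,\mu,w)$. Thus $\Theta_\tau(x,\mu,w)$ is lower semicontinuous, and by Fatou's lemma (\ref{hyp}) is an open condition on $(x,\mu)$.

Each $x\in X$ therefore has a neighborhood on which (\ref{hyp}) holds with a single $\mu$, whose coordinates are linearly independent over $\mathbb Q$. Choose finitely many disjoint compact intervals $I$, each inside such a neighborhood, of total length between $\frac34|X|$ and $|X|$. Let $\mu_I$ be the corresponding vectors. Take disjoint open intervals $I^+\supset I$ of total length at most $\frac32|X|$. All of these can be chosen within distance $1$ of $X$. Set
$$
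G=s\cdot\bigcup_I\{z\in I^+:z\mu_I/\e\in\Gamma\bmod\Z^n\}\,.
$$
For small $\tau$, a dilation of $t$ shows that the value of $|T|$ at $sx$ is $\Theta_\tau(x,\mu_I,x\mu_I/\e)$ for almost every $x\in I$.

By the Riemann--Lebesgue lemma, the image of Lebesgue measure on an interval under $x\mapsto(x,x\mu_I/\e)$ tends weakly to $dx\,dw$. Hence $|G|/|s|\to|\Gamma|\sum|I^+|$. Since the set $\{(\tau,x,w):\Theta_\tau(x,\mu_I,w)>\la\}$ is open, we also get
$$
\liminf_{\tau\to0}|\{x\in I:\Theta_\tau(x,\mu_I,x\mu_I/\e)>\la\}|\ge\kappa|I|\,.
$$
Any sufficiently small $\tau$ now gives the lemma.
\end{proof}

In case (I), the phases $\mu(\xi-y)^d$ can imitate every linear phase on a lattice, with $\mu$ of polynomial size. We write $\|\cdot\|$ for the distance to $\Z$.

\begin{lemma}\label{dioph}
There is $C_d$ such that the following holds for all large integers $Q$. For all $\xi\in[0,1]$ outside a set of measure at most $1/Q$, and every $\theta\in\R$, there is $1\le\mu\le Q^{C_d}$ with
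$$
\big\|\mu(\xi-i/Q)^d-\mu\xi^d-i\theta\big\|\le1/Q\qquad(i=0,1,\dots,Q)\,.
$$
\end{lemma}
\begin{proof}
Take $\mu=mQ^d$ with $m$ a positive integer. Modulo one,
$$
\mu(\xi-i/Q)^d-\mu\xi^d\equiv\sum_{l=1}^{d-1}\binom dl(-i)^{d-l}\,m(Q\xi)^l\,.
$$
Let $v(\xi)=((Q\xi)^l)_{l=1}^{d-1}$ and $\delta=(2Q)^{-d}$. It suffices to make $mv(\xi)$ lie within $\delta$ of $z=(0,\dots,0,-\theta/d)$ in each coordinate of $\T^{d-1}$.

Let $\varphi\ge0$ be smooth on $\T^{d-1}$ and supported within $\delta$ of $0$, with $\widehat\varphi(0)=1$ and $\sum_h|\widehat\varphi(h)|\lesssim\delta^{1-d}$. For every $z$, the mean of $\varphi(mv(\xi)-z)$ over $1\le m\le M$ is at least $1-Z(\xi)$, where
$$
Z(\xi)=\sum_{h\ne0}|\widehat\varphi(h)|\,\Big|\frac1M\sum_{m=1}^Me^{2\pi im\,h\cdot v(\xi)}\Big|\,.
$$
Here $h\cdot v(\xi)$ is a nonconstant polynomial with integer coefficients and degree less than $d$. By van der Corput's lemma, $|\int_0^1e^{2\pi im\,h\cdot v}\,d\xi|\lesssim|m|^{-1/d}$ for $m\ne0$. So each normalized exponential sum has $L^2[0,1]$ norm $O(M^{-1/(2d)})$, and $\int_0^1Z\lesssim\delta^{1-d}M^{-1/(2d)}$. If $M$ is a large fixed power of $Q$, then $Z<1$ outside a set of measure at most $1/Q$.
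\end{proof}

\section{A Construction on a Binary Tree}\label{sectree}

Write $[N]=\{0,\dots,N-1\}$. The finite group $\G=(N^{-1}\Z/\Z)^n$ carries its uniform probability measure, and $|\Gamma|$ denotes the measure of $\Gamma\subset\G$.

\begin{proposition}\label{discrete}
There are absolute constants $c,C>0$ with the following property. For every large $k$ there exist integers $n\le2^{k+1}$ and $2^{2^k}\le N\le2^{C2^k}$, nonempty sets $A_y\subset[N]$ of equal size for $y\in[N]$, points $\theta(x)\in\G$ for $x\in[N]$, a set $\Gamma\subset\G$, and a number
$$
\la_*\ge\max\{c2^k|\Gamma|,1/N\}
$$
such that the following holds. Put
$$
\Delta(x,y,w)=\frac{\#\{m\in A_y:w-m\theta(x)\in\Gamma\}}{\#A_y}\,.
$$
For a proportion at least $c$ of the pairs $(x,w)\in[N]\times\G$, there is a nonempty set $S\subset[N]$, lying strictly on one side of $x$, with $1+|x-y|\le2\#S$ for $y\in S$, and
\begin{equation}\label{peak}
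\frac1{\#S}\sum_{y\in S}\Delta(x,y,w)\ge\la_*\,,\qquad\sum_{y\notin S}\frac{\Delta(x,y,w)}{1+|x-y|}\le\frac{\la_*}{40}\,.
\end{equation}
\end{proposition}

We give each node of a binary tree a coordinate of $\G$, and each leaf a scale. At the scale of a leaf, the coordinates on its path to the root will be concentrated, and the others will contribute exactly as uniform variables do. All these paths have the same length, so all these scales produce the same height.

\subsection{Definitions}
Let $b$ be a large power of two, an absolute constant to be fixed in Subsection \ref{subdisc}. Take the complete binary tree with $2^k$ leaves, and number its nodes $\nu=1,\dots,n$ in any order, where $n=2^{k+1}-1$. Leaves have height $0$. The \emph{path} of a leaf consists of that leaf and its $k$ ancestors. For a node $\nu$ of height $i$, put
$$
s_\nu=2^{1+\lfloor i/2\rfloor}\,,\qquad\beta_\nu=bs_\nu\,,\qquad B_\nu=b\beta_\nu^{s_\nu}\,.
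$$
Also let $\La=b^{k+1}$ and $c_0=\prod_{i\ge0}(1-2^{-1-\lfloor i/2\rfloor})>0$.

To each node we attach a string of binary places, called its \emph{span}. The span of $\nu$ consists of an \emph{opening field} of $\log_2B_\nu$ places, then the spans of its two children if it has any, and then an \emph{end field} of $\log_2s_\nu$ places. The two fields of a node of height $i$ have $O(2^{2i/3}\log b)$ places. So its span has $O(2^i\log b)$ places. Let $J$ be the length of the span of the root, and put $N=2^J$. Thus $2^k\le J\lesssim2^k\log b$.

Write $y\in[N]$ in these $J$ places, with the most significant digit first. We read the opening field of $\nu$ as $o_\nu(y)\in[B_\nu]$, and its end field as $e_\nu(y)\in\{1,\dots,s_\nu\}$. Let $\pi_\nu$ be a permutation of $[B_\nu]$, to be chosen later. For $r\in[b]^n$, let $m_\nu(y,r)\in[B_\nu]$ be the residue of
$$
\pi_\nu(o_\nu(y))+r_\nu\beta_\nu^{e_\nu(y)}\pmod{B_\nu}\,.
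$$
With $W_\nu=\prod_{\nu'<\nu}B_{\nu'}$, define
$$
m(y,r)=\sum_\nu m_\nu(y,r)W_\nu\,,\quad A_y=\{m(y,r):r\in[b]^n\}\,,\quad\theta_\nu(x)=\frac1{b\beta_\nu^{e_\nu(x)}W_\nu}\,.
$$
Since $\prod_\nu B_\nu$ divides $N$, we have $A_y\subset[N]$ and $\theta(x)\in\G$. The map $r\mapsto m(y,r)$ is injective, so $\#A_y=b^n$. The point $\Phi=m(y,r)\theta(x)\in\G$ has coordinates
\begin{equation}\label{phase}
\Phi_\nu\equiv\frac{\pi_\nu(o_\nu(y))+r_\nu\beta_\nu^{e_\nu(y)}+\eta_\nu}{b\beta_\nu^{e_\nu(x)}}\pmod1\,,
\end{equation}
where $\eta_\nu=W_\nu^{-1}\sum_{\nu'<\nu}m_{\nu'}W_{\nu'}\in[0,1)$ involves only the nodes $\nu'<\nu$.

Let $\Gamma_0=[0,1/b)^n\cap\G$, and for $r$ uniform in $[b]^n$ put
$$
\Delta_0(x,y,w)=b^n\,\Prob_r(w-\Phi\in\Gamma_0)\,.
$$
This function has mean one in $w$. Let $\zeta_\nu(x)=\pi_\nu(o_\nu(x))/(b\beta_\nu^{e_\nu(x)})$. For a leaf $l$ define
$$
E_l(x)=\{w\in\G:w_\nu-\zeta_\nu(x)\in[1/\beta_\nu,1/b)\text{ for all $\nu$ on the path of $l$}\}\,.
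$$
Then $c_0/\La\le|E_l(x)|\le1/\La$. The end field of $l$ is a single place. Let $S_l(x)$ be the set of $y$ which first differ from $x$ at that place. This set lies on one side of $x$, and $1+|x-y|\le2\#S_l(x)$ on it.

\subsection{The main term and the error term}

\begin{lemma}\label{main}
If $w\in E_l(x)$, then the mean of $\Delta_0(x,y,w)$ over $y\in S_l(x)$ is at least $c_0\La$.
\end{lemma}
\begin{proof}
Let $y\in S_l(x)$ and $r\in[b]^n$ be independent and uniform. The triples $(o_\nu(y),e_\nu(y),r_\nu)$ for different $\nu$ are independent. We condition on the triples with $\nu'<\nu$, which fixes $\eta_\nu$, and compute the probability that $w_\nu-\Phi_\nu\in[0,1/b)$.

Suppose that the span of $\nu$ precedes that of $l$. Then $e_\nu(y)=e_\nu(x)$, so $\Phi_\nu$ is $r_\nu/b$ plus a constant. The probability is exactly $1/b$.

Suppose that the span of $\nu$ follows that of $l$. Then $\pi_\nu(o_\nu(y))$ is uniform and independent of $e_\nu(y)$ and $r_\nu$. Given these two, $\Phi_\nu$ is uniform on a coset of a cyclic subgroup of $\T$ whose order is divisible by $b$. Again the probability is exactly $1/b$.

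In the remaining case $\nu$ is on the path of $l$, and $o_\nu(y)=o_\nu(x)$. With probability at least $1-1/s_\nu$ we have $e_\nu(y)\ne e_\nu(x)$. If $e_\nu(y)>e_\nu(x)$, the term containing $r_\nu$ contributes an integer to (\ref{phase}). If $e_\nu(y)<e_\nu(x)$, then $r_\nu\beta_\nu^{e_\nu(y)}+\eta_\nu\le b\beta_\nu^{e_\nu(x)-1}$. Either way $\Phi_\nu-\zeta_\nu(x)\in[0,1/\beta_\nu]$, and hence $w_\nu-\Phi_\nu\in[0,1/b)$.

Multiplying these bounds gives $\Prob(w-\Phi\in\Gamma_0)\ge c_0b^{-(n-k-1)}$.
\end{proof}

\begin{lemma}\label{error}
Let $R_l(x,w)=\sum_{y\notin S_l(x)}\Delta_0(x,y,w)/(1+|x-y|)$. If $x$, $w$ and the permutations $\pi_\nu$ are independent and uniform, then
$$
\E\big[\Id_{E_l(x)}(w)R_l(x,w)\big]\le Cb^{-1/3}\log b\,,
$$
with $C$ independent of $k$ and of $b\ge2^{10}$.
\end{lemma}
\begin{proof}
Fix $x,y$, and let $z$ be uniform in $\Gamma_0$. Then
$$
P(x,y):=\E_{\pi,w}\big[\Id_{E_l(x)}(w)\Delta_0(x,y,w)\big]=\Prob_{\pi,r,z}(\Phi+z\in E_l(x))\,.
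$$
Call $\nu$ \emph{free} if $e_\nu(y)=e_\nu(x)$ or $o_\nu(y)\ne o_\nu(x)$. Condition on $z$ and on $(\pi_{\nu'},r_{\nu'})$ for $\nu'<\nu$. If $\nu$ is free, the probability that $\Phi_\nu+z_\nu-\zeta_\nu(x)\in[0,1/b)$ is at most $2/b$. In the first case this follows by varying $r_\nu$. In the second case, $\pi_\nu(o_\nu(y))-\pi_\nu(o_\nu(x))$ is uniform on the nonzero residues modulo $B_\nu$, and for each $r_\nu$ at most $B_\nu/b$ residues qualify. Hence $P(x,y)\le(2/b)^\omega$, where $\omega$ is the number of free nodes on the path of $l$.

The terms with $y=x$ thus contribute at most $2/b$. Now fix a place $j\in\{1,\dots,J\}$ other than the end field of $l$. Let $\E_j$ be the mean over pairs $(x,y)$ which first differ at $j$. Let $i$ be the least height of a node on the path of $l$ whose span contains $j$. We claim that
$$
\E_jP\le(3/b)^{\max\{i,1\}}\,.
$$
If $i=0$, then $j$ is in the opening field of $l$, so $l$ is free. If $i\ge1$, the spans of the $i$ lower nodes on the path either all precede $j$ or all follow it. If they precede $j$, these nodes are free. If they follow $j$, the events $o_\nu(x)=o_\nu(y)$ are independent and have probability at most $1/b$ each. This proves the claim.

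Put $L=2^{J-j}$. There are $NL$ pairs under consideration, and in each of them $x$ and $y$ lie in adjacent dyadic intervals of length $L$. Thus $\E_j(1+|x-y|)^{-3/2}\lesssim L^{-3/2}$. By H\"older's inequality and $P\le1$, the contribution of these pairs is
$$
L\,\E_j\frac{P(x,y)}{1+|x-y|}\lesssim(\E_jP)^{1/3}\,.
$$
Each value of $i$ corresponds to $O(2^i\log b)$ places $j$. Summing the geometric series in $i$ finishes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{discrete}}\label{subdisc}
Call $(x,w)$ \emph{good} if, for some leaf $l$,
$$
w\in E_l(x)\qquad\text{and}\qquad R_l(x,w)\le c_0\La/80\,.
$$
There are $2^{i-1}$ leaves $l'$ whose lowest common ancestor with $l$ has height $i\ge1$. For each of them, $|E_l(x)\cap E_{l'}(x)|\le b^{-i}/\La$. Combine this with Lemma \ref{error} and Markov's inequality, and fix $b$ sufficiently large. Then, with probability at least $c_0/(2\La)$, the point $w$ lies in $E_l(x)$, lies in no other $E_{l'}(x)$, and satisfies $R_l(x,w)\le c_0\La/80$. These events are disjoint for different $l$. So we can fix permutations for which the proportion of good pairs is at least $2^{k-1}c_0/\La$.

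We raise this proportion to a constant by random translations, as in \cite{St61}. Let
$$
V(x,w)=\sum_y\frac{\Delta_0(x,y,w)}{1+|x-y|}\,.
$$
Then $\E_wV(x,w)\le C_1J$ for every $x$. By Lemma \ref{main}, $V\ge c_0\La/2$ at good pairs. Put $U=\lfloor c_0\La/(160C_1J)\rfloor$, which is positive for large $k$. Let $z_1,\dots,z_U$ be independent and uniform in $\G$. For each $i$, consider the event that
\begin{equation}\label{event}
(x,w-z_i)\text{ is good}\qquad\text{and}\qquad\sum_{i'\ne i}V(x,w-z_{i'})\le c_0\La/80\,.
\end{equation}
Given $x$, the points $w-z_i$ are independent and uniform. By Markov's inequality, (\ref{event}) has probability at least $2^{k-2}c_0/\La$. These events are disjoint, since $V$ is large at good pairs. Their union has probability $\gtrsim U2^k/\La\gtrsim2^k/J\gtrsim1$. Fix the $z_i$ so that it contains a proportion $\gtrsim1$ of the pairs $(x,w)$.

Finally put $\Gamma=\bigcup_i(\Gamma_0+z_i)$ and $\la_*=c_0\La b^{-n}$. Then $|\Gamma|\le Ub^{-n}\lesssim2^{-k}\la_*$, and $\la_*\ge b^{-n}\ge1/N$. For every $i$,
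$$
\Delta_0(x,y,w-z_i)\le b^n\Delta(x,y,w)\le\sum_{i'}\Delta_0(x,y,w-z_{i'})\,.
$$
So Lemma \ref{main} and (\ref{event}) give (\ref{peak}) with $S=S_l(x)$. \qed

\section{Proof of Theorem \ref{lower}}\label{seclower}

We use case (I) of Lemma \ref{transfer}, with the objects of Proposition \ref{discrete}. Let $Q=4N^3$ and $0<\omega\le Q^{-C_d-2}$. Define
$$
F=\bigcup_{y\in[N]}\bigcup_{m\in A_y}I_{y,m}\,,\qquad I_{y,m}=\frac yN+\frac mQ+[0,\omega]\,.
$$
These intervals are disjoint, and $I_{y,m}$ lies in the first quarter of the cell $[y/N,(y+1)/N]$. As the subset of $\T^n$ we take $\widetilde\Gamma=\Gamma+[0,1/N)^n$, which has measure $|\Gamma|$.

For a proportion at least $c/2$ of the $x\in[N]$, (\ref{peak}) holds for a proportion at least $c/2$ of the points of $\G$. Let $X$ be the union of the third quarters of the cells of these $x$, with the exceptional set of Lemma \ref{dioph} removed. Then $|X|\gtrsim1$ for large $k$.

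Fix $\xi\in X$ in the cell of $x$. For each $\nu$, let $\mu_\nu$ be given by Lemma \ref{dioph} with $\theta=\theta_\nu(x)$. The left endpoint of $I_{y,m}$ is $(4N^2y+m)/Q$, and $N\theta_\nu(x)\in\Z$. By the choice of $\omega$,
$$
\big\|\mu_\nu(\xi-\eta)^d-\mu_\nu\xi^d-m\theta_\nu(x)\big\|\le2/Q\qquad(\eta\in I_{y,m})\,.
$$
For $w\in\T^n$, round the coordinates of $w-\xi^d\mu$ down to get a point $w^\circ\in\G$. It is uniformly distributed. Discard those $w$ for which some coordinate of $w-\xi^d\mu$ is within $2/Q$ of $N^{-1}\Z$. They have measure at most $n/N^2$, which tends to zero with growing $k$. For the other $w$,
$$
\Id_{\widetilde\Gamma}(w-(\xi-\eta)^d\mu)=\Id_\Gamma(w^\circ-m\theta(x))\qquad(\eta\in I_{y,m})\,.
$$
Therefore the set $\{\eta\in F:w-(\xi-\eta)^d\mu\in\widetilde\Gamma\}$ meets the cell of $y$ in measure $|F|\Delta(x,y,w^\circ)/N$.

Suppose that (\ref{peak}) holds at $(x,w^\circ)$. For $\eta\in F$ in the cell of $y$ we have
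$$
(1+|x-y|)/8\le N|\xi-\eta|\le1+|x-y|\,,
$$
and $\xi-\eta$ has the same sign for all $y\in S$. It follows that
$$
\fh(\xi,\mu,w)\ge|F|\Big(\frac{\la_*}2-\frac{8\la_*}{40}\Big)\,,\qquad\fm(\xi,\mu,w)\ge\frac{|F|\la_*}4\,,
$$
where the second bound comes from $R=2\#S/N$. Thus (\ref{hyp}) holds for both operators, with $\la=|F|\la_*/5$ and $\kappa\gtrsim1$. Lemma \ref{transfer} yields
$$
\Psi_T(\la)\ge\frac{\la(\kappa|X|/2)^2}{2|F||X||\Gamma|}\gtrsim\frac{\la_*}{|\Gamma|}\gtrsim2^k\,.
$$
Now $\la=N\la_*\#A_0\,\omega/5$ and $N\la_*\ge1$. As $\omega$ varies, $\la$ takes every value in $(0,Q^{-C_d-2}/5]$. This interval contains $(0,2^{-C'2^k}]$ for some constant $C'$. Given a small $\la$, take the largest $k$ with $\la\le2^{-C'2^k}$. Then $2^k\gtrsim\log(1/\la)$, and the theorem follows. \qed

\section{Proof of Theorem \ref{edges} and the Corollaries}\label{secedges}

Put $(p_1,p_2)=(p,q)$ in case (I), and $(p_1,p_2)=(q,p)$ in case (II). If $T$ is of restricted weak type $(p,q,r)$, then the hypotheses of Lemma \ref{transfer} force
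\begin{equation}\label{necessary}
\la(\kappa|X|)^{1/r}\lesssim|F|^{1/p_1}(|X||\Gamma|)^{1/p_2}\,.
\end{equation}
We contradict this for $p_1=1$ and for $p_1=\infty$, in both cases at once. Write $a(t)=t^A$, where $A$ is $1$ or $D$. The torus is now one dimensional.

\subsection{The case $p_1=1$}
We use Kronecker's theorem, as in Kolmogorov's divergent Fourier series and in the sweeping out arguments of \cite{ABJ}. Let $n$ be large and $N=2^{n+3}$. For $i\in[N]$ choose $y_i\in(i/N,(i+\frac14)/N)$, algebraically independent over $\mathbb Q$. Put $F=\bigcup_i[y_i,y_i+\omega]$, where $\omega<1/(8N)$. Let $X_0$ be the union of the third quarters of the cells $[i/N,(i+1)/N]$ contained in $[1/2,1]$. Then $|X_0|=1/8$.

For $x\in X_0$, let $t_i$ be the real solution of $t^A=x-y_i$. If $A$ is even, we keep only the $i$ with $y_i<x$, and take $t_i>0$. Except for countably many $x$, the numbers $x-y_i$ are algebraically independent, and hence so are the numbers $c(t_i)$. By Kronecker's theorem, a suitable $\mu\ne0$ makes the $\mu c(t_i)$ approximate any prescribed values modulo one. Once $\omega$ is small, the approximation persists as $y_i$ moves in $[y_i,y_i+\omega]$. So, for a given accuracy, we can fix $\omega$ such that this works on a set $X\subset X_0$ with $|X|\ge1/16$.

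For $H_\ga$, arrange that $\|\mu c(t)-{\rm sgn}(t)/4\|<1/16$ whenever $x-a(t)\in F$. If $A$ is even, the condition for negative $t$ follows from the one for positive $t$, because then $c(t)=t$. Let $\Gamma=[-1/8,1/8]$. If $\|w-1/4\|<1/16$, exactly the positive $t$ contribute, and
$$
\fh(x,\mu,w)=\frac1A\int_{F\cap(-\infty,x)}\frac{dy}{x-y}\gtrsim n|F|\,.
$$
This contradicts (\ref{necessary}) as $n\to\infty$, for every $p_2$.

For $M_\ga$, arrange that $\|\mu c(t)-k/n\|<1/(2n)$ whenever $1\le k\le n$, $2^{-k-1}<x-y_i\le2^{-k}$, $t>0$ and $x-a(t)\in[y_i,y_i+\omega]$. For each $k$ there are at least $2^{-k-2}N$ such indices $i$. Let $\Gamma=[-1/n,1/n]$. Every $w$ is within $1/(2n)$ of some $k/n$. For this $k$, take $R=2^{-k/A}$. Each of these indices contributes an interval in $(0,R]$ of length at least $R2^k\omega/A$. So
\begin{equation}\label{sweep}
\fm(x,\mu,w)\gtrsim|F|\quad\text{for all }w\,,\qquad|\Gamma|=2/n\,.
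\end{equation}
This contradicts (\ref{necessary}) if $p_2<\infty$.

\subsection{The case $p_1=\infty$}
Here $T=H_\ga$ and $p_2=r$. For a large integer $N$, let
$$
Y_N=\{t\in[1,N]:\|c(t)-1/4\|\le1/16\}\,,\quad F=-a(Y_N)\,,\quad\Gamma=[-1/8,1/8]\,.
$$
If $\|w-1/4\|<1/16$, then as above $\fh(0,1,w)=\int_{Y_N}dt/t\gtrsim\log N$. Since (\ref{hyp}) is an open condition, it holds on some interval $X$ about $0$, with $\kappa=1/9$ and $\la\gtrsim\log N$. The powers of $|X|$ in (\ref{necessary}) cancel, and we obtain $\log N\lesssim1$. This contradiction completes the proof of Theorem \ref{edges}. \qed

\subsection{Proof of Corollary \ref{range}}
In view of Theorem \ref{edges} and \cite[Theorem 4]{LX}, only $M_\ga$ with an infinite exponent remains. Clearly $M_\ga(f,g)\le\|g\|_\infty\mathcal Mf$. By (\ref{der}), we also have
$$
M_\ga(f,g)(x)\lesssim\|f\|_\infty\Big(\mathcal Mg(x)+\int_{|t|\le2^{j_0}}|g(x-\ga(t))|\,dt\Big)\,.
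$$
These two inequalities give the required weak type bounds. \qed

\subsection{Proof of Corollary \ref{diff}}
For bounded $f,g$ the limit holds at their common Lebesgue points. In general we may assume that $f,g\ge0$ have compact support. Write $f=\sum_{i\ge0}f_i$, where $f_0=f\Id_{f\le2}$, and $f_i$ for $i\ge1$ is the part of $f$ where $2^{2^{i-1}}<f\le2^{2^i}$. Then $\|f_i\|_1\lesssim2^{-i(1+\e)}$. Decompose $g$ in the same way. Theorem \ref{upper} gives
$$
\big|\{M_\ga(f_i,g_j)>2^{-\e(i+j)/2}\}\big|\lesssim2^{-\e(i+j)/4}\,.
$$
By the Borel--Cantelli lemma, $\sum_{i,j}M_\ga(f_i,g_j)<\infty$ almost everywhere. So the limit can be taken term by term.

For the second assertion, apply Lemma \ref{transfer} to (\ref{sweep}) in case (I), with $n=2^k$ and $s=s_k\to0$. The sets $sF$, $G$ and $Y$ lie in $[-s,2s]$. Repeat them with period $3s$ across $[0,1]$, obtaining sets $F_k,G_k,Y_k$. Then $|F_k|\sim|F|$ and $|G_k|\lesssim2^{-k}$. At almost every point of $Y_k$, some average of $(\Id_{F_k},\Id_{G_k})$ with $R\le2s_k$ is $\gtrsim|F_k|$. Put
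$$
f=\sum_k\frac{\Id_{F_k}}{k^2|F_k|}\,,\qquad g=\sum_kk^3\Id_{G_k}\,.
$$
Then $f\in L^1$, and $g\in L^q$ for all $q<\infty$. The corresponding average of $(f,g)$ is $\gtrsim k$ on $Y_k$. Since $Y_k$ occupies a fixed proportion of each period, $\limsup_kY_k$ occupies a fixed proportion of every subinterval of $[0,1]$. By the Lebesgue density theorem it has full measure in $[0,1]$. \qed

\end{document}
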